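\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\wotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\Lotimes}{\mathbin{\widehat{\otimes}}^{\mathbb L}}
\newcommand{\CBorn}{\mathsf{CBorn}_k}
\newcommand{\mO}{\mathcal O}
\newcommand{\mI}{\mathcal I}
\newcommand{\mH}{\mathcal H}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}

\begin{document}

\title{Stein Domains and Excision for the Bar Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bambozzi, Ben-Bassat and Kremnizer that a morphism of Stein spaces is an open immersion exactly when it induces a homotopy epimorphism of bornological algebras. The base field is any complete non-trivially valued field, and the spaces may be non-reduced and of unbounded dimension. The main step is an excision property of the bar complex, which follows from Theorem B applied to a Koszul complex. The affinoid case of the theorem is not used.
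\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper returns to the main result of \cite{BBK}, which carries over to Stein spaces the homological description of affinoid domains found in \cite{BK1} and \cite{BaBe}. The result says that a morphism of Stein spaces $Y\to X$ is an open immersion if and only if
\[ \mO(Y)\Lotimes_{\mO(X)}\mO(Y)\cong \mO(Y), \]
and that in this case $\mO(Y)$ is transversal to every Stein $\mO(X)$-algebra \cite[Theorems 5.5 and 5.7]{BBK}. The original proof starts from the dagger affinoid case. It lifts that case to complexes of Banach modules and passes to the limit with a bornological Mittag-Leffler lemma.

We work on the Stein spaces directly. Given $f:Z\to X$ and a Stein open $U\subset X$, the bar complex computing $\mO(Z)\Lotimes_{\mO(X)}\mO(U)$ is a complex of $\mO(Z\times U)$-modules. The functions $a(f(z))-a(u)$, which cut out the graph of $f$, act on it null-homotopically. Tensoring with their Koszul complex therefore only produces copies of the bar complex. On the other hand, by Theorem B, the result depends only on a neighbourhood of the graph. With $W=f^{-1}(U)$, we may thus pass from $Z\times U$ to $W\times U$, and then to $W\times X$, where the bar complex is the standard resolution of $\mO(W)$. For the converse, a homotopy epimorphism defines locally a closed immersion, whose ideal satisfies $\mI=\mI^2$ and so vanishes along the subspace. Neither direction needs an embedding in affine space, a finite free resolution, or a separate treatment of non-rigid points.

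The sections are arranged as follows. Section \ref{sec:born} fixes the homological language. Section \ref{sec:fa} proves what we need about nuclear spaces, starting from textbook facts. Section \ref{sec:stein} lists the classical properties of Stein spaces that we use. Section \ref{sec:main} contains the excision property (Proposition \ref{prop:excision}) and the two halves of the main theorem (Theorems \ref{thm:direct} and \ref{thm:converse}). It ends with the characterization of coverings (Theorem \ref{thm:cover}), whose conventions are spelled out in Remark \ref{rem:conventions}. No result of \cite{BBK}, and no affinoid case of its main theorem, enters the proofs.

The homological view of localization goes back to Taylor \cite{Ta}, whose functional calculus also rests on Koszul complexes. Over $\mathbb C$, transversality theorems for Fr\'echet modules on Stein spaces are classical; see \cite{RR}, \cite[Chapter IX, \S5]{De} and \cite[Chapter 4]{EP}. The closest work after \cite{BBK} is by Aristov and Pirkovskii \cite[Theorem 4.2]{AP}. They prove the equivalence for finite-dimensional complex Stein spaces in the Fr\'echet setting, and obtain the converse from a weaker homological hypothesis. Broader frameworks for such statements are developed in \cite{BKK} and \cite{CS}.

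Several of our ingredients are borrowed. The homotopy in Lemma \ref{lem:homotopy} is standard \cite[\S1.1]{Lo}. Localizing Hochschild complexes to the diagonal is a familiar idea for rings \cite{Br} and for smooth functions \cite{Pf}. The link between $\mathrm{Tor}_1$ and $\mI/\mI^2$ comes from commutative algebra, and appears for Stein manifolds in \cite{Pir}. The statements of Section \ref{sec:fa} are known in substance \cite{Gr, PS, Me, BBK, BK2}. What we contribute is the use of the Koszul complex in Proposition \ref{prop:excision}, where neither inverting functions nor cut-off functions will do, and the short route to the theorem that results.

\subsection{Notation}
\begin{itemize}
\item $k$ is a field, complete for a non-trivial absolute value. If $k$ is non-Archimedean, so are all seminorms.
\item $\CBorn$ is the category of complete bornological $k$-vector spaces of convex type, and $\wotimes$ is its tensor product.
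\item A Fr\'echet space is viewed in $\CBorn$ through its bounded subsets. Bounded linear maps of Fr\'echet spaces are then the continuous ones. The completed projective tensor product of Fr\'echet spaces is written $\wotimes_\pi$.
\item For a countable set $I$ and a Banach space $E$, $\ell(I,E)$ means $\ell^1(I,E)$ if $k$ is Archimedean and $c_0(I,E)$ otherwise. We put $\ell(I)=\ell(I,k)$, so that $\ell(I)\wotimes E=\ell(I,E)$.
\item $\Gamma(B)$ is the absolutely convex hull of a set $B$.
\item $\mH(x)$ is the completed residue field of a point $x$.
\end{itemize}

\section{Bornological modules}\label{sec:born}

An object $E\in\CBorn$ is a directed union of Banach spaces $E_j$ with bounded inclusions, and a subset is bounded if it is bounded in some $E_j$. The product $\wotimes$ commutes with colimits and is the completed projective tensor product on Banach spaces. The category $\CBorn$ is quasi-abelian with enough projectives, and so is the category of modules over a commutative algebra $A$ in it; see \cite{Sc}, \cite[\S3.3]{BaBe}. Hence we have the derived category $D^{\le0}(A)$ and the functor $\Lotimes_A$.

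A complex of modules is zero in $D^{\le 0}(A)$ exactly when it is \emph{strictly exact}. This means that every bounded set of cycles lies in the image of a bounded set. In particular, products of strictly exact complexes are strictly exact. An object $N\in\CBorn$ is \emph{flat} if $N\wotimes(-)$ preserves strict short exact sequences.

\begin{defn}
A morphism $A\to B$ of commutative algebras in $\CBorn$ is a \emph{homotopy epimorphism} if restriction $D^{\le0}(B)\to D^{\le0}(A)$ is fully faithful.
\end{defn}

Equivalently, the multiplication $B\Lotimes_AB\to B$ is an isomorphism. Indeed, this map is the counit of the adjunction at $B$, and applying $(-)\Lotimes_BM$ to it gives the counit at $M$.

\begin{lem}\label{lem:cancel}
Let $A\to B$ be a homotopy epimorphism. Then $B\to C$ is a homotopy epimorphism if and only if the composite $A\to C$ is.
\end{lem}
{\bf Proof.}
If a functor $G$ is fully faithful, then $F$ is fully faithful if and only if $G\circ F$ is.
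\hfill$\Box$

\medskip
For $A$-modules $N$ and $M$, the \emph{bar complex} has terms
\[ \sB_n(N,M)=N\wotimes A^{\wotimes n}\wotimes M\qquad(n\ge0). \]
Its differential is the alternating sum of the $n+1$ maps that multiply two adjacent factors. The augmented complex $\sB_\bullet(N,A)\to N$ is contractible in $\CBorn$, by appending a factor $1$.

\begin{lem}\label{lem:bar}
If $A$ and $N$ are flat in $\CBorn$, then $\sB_\bullet(N,M)$ represents $N\Lotimes_AM$.
\end{lem}
{\bf Proof.}
Let $P_\bullet\to M$ be a projective resolution, and consider the double complex $\sB_\bullet(N,P_\bullet)$. It resolves $\sB_\bullet(N,M)$ because each $N\wotimes A^{\wotimes n}$ is flat. It also resolves $N\wotimes_AP_\bullet$: each $P_i$ is a summand of a module $A\wotimes E$, and $\sB_\bullet(N,A)\wotimes E\to N\wotimes E$ is contractible.
\hfill$\Box$

\section{Some facts on nuclear spaces}\label{sec:fa}

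We take the following from the textbooks \cite{Pi} and \cite[\S\S2.3, 3.8, 8.5, Chapter 10]{PGS}. Here $N$ is a nuclear Fr\'echet space.

\begin{itemize}
\item[(F1)] Closed subspaces, countable products and products $\wotimes_\pi$ of nuclear Fr\'echet spaces are nuclear. Continuous linear forms separate the points of $N$.
\item[(F2)] Let $k$ be Archimedean. The topology of $N$ is defined by Hilbertian seminorms $p_m$, and a bounded map from a Hilbert space to $N$ is Hilbert--Schmidt for each $p_m$.
\item[(F3)] Let $k$ be non-Archimedean and $|\lambda|>1$. A bounded absolutely convex $B\subset N$ is compactoid: for each neighbourhood $U$ of $0$ there is a finite $\Phi\subset\lambda B$ with $B\subset U+\Gamma(\Phi)$. Also, a Banach space in which a countable set spans a dense subspace is isomorphic to some $c_0(I)$.
\end{itemize}

\begin{lem}\label{lem:ell}
Let $B$ be a bounded subset of a nuclear Fr\'echet space $N$. There is a countable family $(t_i)_{i\in I}$ tending to $0$ in $N$ such that
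\[ T:\ell(I)\to N,\qquad (\lambda_i)\mapsto\sum\lambda_it_i, \]
is injective and the image of the unit ball contains $B$.
\end{lem}
{\bf Proof.}
Let $(p_m)$ define the topology, chosen as in (F2) if $k$ is Archimedean. For positive weights $c=(c_m)$, let $N_c\subset N$ be the Banach space with norm $(\sum c_m^2p_m^2)^{1/2}$ if $k$ is Archimedean, and $\sup c_mp_m$ otherwise. Choose $c$ with $\sum c_m\sup_Bp_m<\infty$. It suffices to have $B$ in the image of some ball, since we can then rescale the $t_i$.

Let $k$ be Archimedean. By (F2), for small enough weights $c'\le c$ the inclusion $N_c\to N_{c'}$ is Hilbert--Schmidt. So $N_c$ has an orthonormal basis $(e_i)$ which is orthogonal in $N_{c'}$, with norms $s_i>0$ there and $\sum s_i^2<\infty$. Choose $\mu_i>0$ with $\mu_i\to0$ and $\sum(s_i/\mu_i)^2<\infty$, and put $t_i=\mu_ie_i/s_i$. Then $T$ is injective by orthogonality. We have $\sum x_ie_i=T((x_is_i/\mu_i)_i)$, and Cauchy--Schwarz shows that $B$ lies in the image of a ball.

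Let $k$ be non-Archimedean, and assume that $B$ is absolutely convex. The topologies of $N$ and $N_c$ agree on $\lambda B$, so (F3) also holds when $U$ is a ball of $N_c$. Hence the closed span of $B$ in $N_c$ is some $c_0(I)$, with basis $(e_i)$, and the $i$-th coordinates of the points of $B$ are bounded by numbers $\varepsilon_i\to0$. Take $t_i=\mu_ie_i$, where $\mu_i\in k^\times$ satisfy $\mu_i\to0$ and $\varepsilon_i/|\mu_i|\to0$.
\hfill$\Box$

\medskip
Thus $N$ is the directed union of Banach spaces $\ell(I)$. A continuous linear form $\varphi$ on $N$ gives a \emph{slice} $\varphi\otimes1:N\wotimes E\to E$.

\begin{lem}\label{lem:slice}
Let $N$ be a nuclear Fr\'echet space and $E=\bigcup E_j\in\CBorn$. Then $N\wotimes E$ is the directed union of the spaces $\ell(I,E_j)$, and the slices separate its points.
\end{lem}
{\bf Proof.}
As $N\wotimes E$ is the colimit of the $\ell(I,E_j)$, both claims follow if every non-zero $(z_i)\in\ell(I,E_j)$ has a non-zero slice $\sum\varphi(t_i)z_i$. By Hahn--Banach or by (F3), there is a continuous form $\psi$ on the closed span of the $z_i$ with $(\psi(z_i))_i\ne0$. Then $\sum\psi(z_i)t_i\neq0$, as $T$ is injective, so some $\varphi$ does not vanish on this vector. Hence $\psi(\sum\varphi(t_i)z_i)\ne0$.
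\hfill$\Box$

\begin{prop}\label{prop:nuclear}
\begin{enumerate}
\item Nuclear Fr\'echet spaces are flat in $\CBorn$.
\item An exact complex of nuclear Fr\'echet spaces is strictly exact in $\CBorn$.
\item For nuclear Fr\'echet spaces, $N\wotimes N'\cong N\wotimes_\pi N'$.
\end{enumerate}
\end{prop}
{\bf Proof.}
(1) A strict short exact sequence $0\to E'\to E\to E''\to0$ is the directed union of the exact sequences of Banach spaces $0\to E'\cap E_j\to E_j\to E_j/(E'\cap E_j)\to0$. The functor $\ell(I,-)$ preserves these, and Lemma \ref{lem:slice} applies.

For (2) and (3), note a consequence of Lemma \ref{lem:ell}. To lift bounded sets along a morphism from an object of $\CBorn$ to a nuclear Fr\'echet space, it is enough to lift null sequences to bounded sequences.

(2) Each differential maps onto a space of cycles, which is closed and hence nuclear. By the open mapping theorem, null sequences lift to null sequences.

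(3) The map $N\wotimes N'\to N\wotimes_\pi N'$ is injective because the slices factor through it. It remains to lift a null sequence $(t_n)$. Let $(U_m)$ and $(U'_m)$ be decreasing bases of absolutely convex neighbourhoods of $0$, with $U_0=N$ and $U_0'=N'$. Put $G_m=\Gamma(U_m\otimes U_m')$. The closures $\overline G_m$ form a basis at $0$ in $N\wotimes_\pi N'$, so $t_n\in\overline G_{m(n)}$ with $m(n)\to\infty$. Fix $\theta\in k$ with $0<|\theta|<1$. Since $\overline G_m\subset G_m+\theta\overline G_{m+1}$, we can write
\[ t_n=\sum_{j\ge0}\theta^jt_{nj},\qquad t_{nj}\in G_{m(n)+j}. \]
Each $t_{nj}$ is an absolutely convex combination of finitely many $x\otimes y$ with $x\in U_{m(n)+j}$ and $y\in U'_{m(n)+j}$. Only finitely many of all these $x$ lie outside a given $U_m$, so they form a bounded set, and so do the $y$. The series therefore converge in $N\wotimes N'$, to a bounded sequence lifting $(t_n)$.
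\hfill$\Box$

\medskip
The next lemma is needed only for coverings.

\begin{lem}\label{lem:product}
Let $N_0,N_1,\dots$ be nuclear Fr\'echet spaces and $M$ a Fr\'echet space. Then $(\prod N_m)\wotimes M\cong\prod(N_m\wotimes M)$.
\end{lem}
{\bf Proof.}
A continuous form on $\prod N_m$ is a finite sum of forms on the factors, so the natural map is injective by Lemma \ref{lem:slice}. Let $\prod B_m$ be a bounded set of the target. As $M$ is metrizable, countably many bounded subsets of $M$ are absorbed by a single one. So there are Banach spaces $F\subset M$ and $E_m\subset N_m$, with bounded inclusions, such that $B_m$ is bounded in $E_m\wotimes F$. Rescale the norm of $E_m$ so that $B_m$ lies in the ball of radius $2^{-m}$. Let $E\subset\prod E_m$ be the Banach space of bounded sequences. Then $(w_m)\in\prod B_m$ lifts to $\sum w_m\in E\wotimes F$, which has norm at most $2$.
\hfill$\Box$

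\section{Stein spaces}\label{sec:stein}

As in \cite[Definitions 4.12 and 4.13]{BBK}, a \emph{Stein space} $X$ is a union of dagger affinoids $K_0\subset K_1\subset\cdots$, each a Weierstrass domain in the next and contained in its interior. Its \emph{Stein algebra} is the limit in $\CBorn$ of the overconvergent algebras of the $K_m$. By the condition on interiors, this system is interlaced with one of Banach algebras. The limit is therefore the usual Fr\'echet algebra $\mO(X)$, and we are dealing with classical objects.

Over $\mathbb C$ these are the complex Stein spaces. Over $\mathbb R$ they are the quotients of complex Stein spaces by anti-holomorphic involutions. Over a non-Archimedean field they are Kiehl's Stein spaces, which we regard as Berkovich spaces without boundary. We use the following properties.

\begin{itemize}
\item[(S1)] $\mO(X)$ is a nuclear Fr\'echet algebra. A point $x$ is determined by the seminorm $a\mapsto|a(x)|$ on $\mO(X)$. Morphisms of Stein spaces $Y\to X$ correspond bijectively to continuous homomorphisms $\mO(X)\to\mO(Y)$.
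\item[(S2)] Closed subspaces and products of Stein spaces are Stein, and $\mO(X\times Y)=\mO(X)\wotimes_\pi\mO(Y)$. Hence fibre products of Stein spaces are Stein. This includes finite intersections and preimages of Stein open subsets.
\item[(S3)] $X$ is Hausdorff and has a basis of Stein open subsets. It is the union of an increasing sequence of relatively compact Stein open subsets.
\item[(S4)] (Theorems A and B.) A coherent sheaf on $X$ is generated by its global sections and has no higher cohomology.
\item[(S5)] If $f:Y\to X$ is a morphism of Stein spaces and $y$ is isolated in its fibre, then $f$ induces a finite morphism between suitable open neighbourhoods of $y$ and $f(y)$.
\end{itemize}

Over $\mathbb C$, see \cite{GR1}, \cite{Fo} and \cite[Chapter IX, \S5]{De}, and \cite[\S3.1]{GR2} for (S5). The real case follows by taking invariants. In the non-Archimedean case (S4) is due to Kiehl \cite{Ki}; see also \cite[\S\S1--2]{MP}. Property (S5) is \cite[Proposition 3.1.4]{Be2}, whose hypothesis on the relative interior holds because $Y$ has no boundary. Properties (S1)--(S3) come from the exhaustion. By \cite[\S2.5]{Be1}, $K_{m+1}$ is a closed subspace of a closed polydisc, with $K_m$ inside the open polydisc. This makes the restriction maps compact and gives Stein open sets between $K_m$ and $K_{m+1}$. Intersecting these with preimages of open discs and annuli gives a basis.

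\begin{rem}
An \emph{open immersion} is an isomorphism onto an open subspace. In \cite[Definition 4.28]{BBK} one asks for a homeomorphism onto the image that is bijective on local rings. This is equivalent: such a map is locally finite by (S5), and a finite map that is injective and bijective on local rings is a local isomorphism, by coherence. In terms of exhaustions $(L_m)$ of $Y$ and $(K_m)$ of $X$, indexed so that $f(L_m)\subset K_m$, it means that the maps $L_m\to K_m$ are embeddings of affinoid domains. So open immersions correspond to the \emph{localizations} of \cite[Definition 4.27]{BBK}.
\end{rem}

\begin{lem}\label{lem:telescope}
Let $Y$ be a Stein space, the union of open subsets $Y_0\subset Y_1\subset\cdots$. The sequence
\[ 0\to\mO(Y)\to\prod\mO(Y_m)\xrightarrow{\ \delta\ }\prod\mO(Y_m)\to0,\qquad \delta(v)_m=v_m-v_{m+1}|_{Y_m}, \]
is exact.
\end{lem}
{\bf Proof.}
Only the surjectivity of $\delta$ needs proof. Given $(u_m)$, the functions $u_i+\dots+u_{j-1}$ on $Y_i\cap Y_j=Y_i$, for $i<j$, form a \v Cech $1$-cocycle. The first \v Cech cohomology group of any open covering injects into $H^1(Y,\mO)=0$. So the cocycle has the form $v_i-v_j$, and $u=\delta(v)$.
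\hfill$\Box$

\section{Homological characterization of Stein domains}\label{sec:main}

Fix a Stein space $X$ and put $A=\mO(X)$. Let $S$ be a Stein space with two morphisms $p,q:S\to X$. We write $\sC_\bullet(S)$ for the Hochschild complex of $A$ with coefficients in the bimodule $\mO(S)$. By Proposition \ref{prop:nuclear}(3) and (S2), its terms are
\[ \sC_n(S)=\mO(S)\wotimes A^{\wotimes n}=\mO(S\times X^n). \]
The differential is $d=\sum_{i=0}^n(-1)^id_i$. On $F\otimes a_1\otimes\dots\otimes a_n$, the map $d_0$ absorbs $a_1$ into $F$ as $p^*a_1$, the map $d_n$ absorbs $a_n$ into $F$ as $q^*a_n$, and the other $d_i$ multiply $a_i$ and $a_{i+1}$. It is a complex of $\mO(S)$-modules. For $a\in A$ put
\[ g_a=p^*a-q^*a\in\mO(S). \]

\begin{lem}\label{lem:homotopy}
Multiplication by $g_a$ on $\sC_\bullet(S)$ is null-homotopic. The homotopy is $\mO(S)$-linear and commutes with restriction to Stein open subsets of $S$.
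\end{lem}
{\bf Proof.}
For $0\le i\le n$ let $h_i$ insert $a$ in $F\otimes a_1\otimes\dots\otimes a_n$ after $a_i$ (after $F$ if $i=0$), and put $h=\sum(-1)^ih_i$. We have $d_jh_i=h_{i-1}d_j$ for $j<i$ and $d_jh_i=h_id_{j-1}$ for $j>i+1$. Since $A$ is commutative, $d_ih_i=d_ih_{i-1}$ for $1\le i\le n$. All terms of $dh+hd$ therefore cancel except $d_0h_0-d_{n+1}h_n$, which is multiplication by $g_a$.
\hfill$\Box$

\begin{prop}[Excision]\label{prop:excision}
Let $S'\subset S$ be a Stein open subset containing every point $s$ with $p(s)=q(s)$. Then the restriction $\sC_\bullet(S)\to\sC_\bullet(S')$ is a quasi-isomorphism of complexes of vector spaces.
\end{prop}
{\bf Proof.}
Let $Q$ be the cone of the restriction map. By (S1), the functions $g_a$ have no common zero outside $S'$.

Suppose first that this already holds for finitely many of them, say $g_1,\dots,g_r$. Let $K$ be their Koszul complex over $\mO(S)$. For fixed $n$, the complex $K\otimes_{\mO(S)}\sC_n(S)$ consists of the global sections of the Koszul complex of sheaves of $g_1,\dots,g_r$ on $S\times X^n$. The homology sheaves of the latter are coherent, and are supported in the common zero locus of the $g_i$, a closed set contained in $S'\times X^n$. They thus have the same sections over $S\times X^n$ and over $S'\times X^n$. By Theorem B, taking sections over either space commutes with taking homology. So
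\[ K\otimes_{\mO(S)}\sC_n(S)\to K\otimes_{\mO(S)}\sC_n(S') \]
is a quasi-isomorphism for every $n$. Since $K$ is bounded, $K\otimes_{\mO(S)}Q$ is exact.

Now $K\otimes_{\mO(S)}Q$ is the iterated cone of $g_1,\dots,g_r$ acting on $Q$. By Lemma \ref{lem:homotopy} each $g_i$ is null-homotopic on $Q$, so its cone is isomorphic to $Q\oplus Q[1]$ as a complex of $\mO(S)$-modules. Hence $K\otimes_{\mO(S)}Q$ is a direct sum of $2^r$ shifts of $Q$, and $Q$ is exact.

In general, exhaust $S$ by relatively compact Stein open subsets $S_m$. The set $\overline{S_m}\setminus S'$ is compact, so finitely many $g_a$ have no common zero on it. By the first case, the cone $Q_m$ of $\sC_\bullet(S_m)\to\sC_\bullet(S_m\cap S')$ is exact. Lemma \ref{lem:telescope}, applied to $S\times X^n$ and $S'\times X^n$, gives an exact sequence of complexes
\[ 0\to Q\to\prod Q_m\to\prod Q_m\to0. \]
So $Q$ is exact.
\hfill$\Box$

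\begin{thm}\label{thm:direct}
Let $U\subset X$ be a Stein open subspace and $f:Z\to X$ any morphism of Stein spaces. The natural maps
\[ \mO(Z)\Lotimes_A\mO(U)\to\mO(Z)\wotimes_A\mO(U)\to\mO(f^{-1}(U)) \]
are isomorphisms in $D^{\le0}(\mO(U))$. In particular, $A\to\mO(U)$ is a homotopy epimorphism.
\end{thm}
{\bf Proof.}
Put $W=f^{-1}(U)$. On $Z\times X$ and its open subsets take $p=f\circ\mathrm{pr}_1$ and $q=\mathrm{pr}_2$. A point of $Z\times U$ or of $W\times X$ at which $p$ and $q$ agree lies in $W\times U$. By Proposition \ref{prop:excision}, both restrictions
\[ \sC_\bullet(Z\times U)\longrightarrow\sC_\bullet(W\times U)\longleftarrow\sC_\bullet(W\times X) \]
are quasi-isomorphisms. They are compatible with the augmentations to $\mO(W)$ given by restriction to the graph of $f|_W$.

The complex on the right is $\sB_\bullet(\mO(W),A)$, which resolves $\mO(W)$. The one on the left is $\sB_\bullet(\mO(Z),\mO(U))$. Hence
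\[ \cdots\to\sB_1(\mO(Z),\mO(U))\to\sB_0(\mO(Z),\mO(U))\to\mO(W)\to0 \]
is exact, and strictly exact by Proposition \ref{prop:nuclear}(2). By Lemma \ref{lem:bar} and Proposition \ref{prop:nuclear}(1), the bar complex represents $\mO(Z)\Lotimes_A\mO(U)$. The cokernel of its last differential is $\mO(Z)\wotimes_A\mO(U)$. This proves the first claim, and the second is the case $Z=U$.
\hfill$\Box$

\begin{thm}\label{thm:converse}
Let $f:Y\to X$ be a morphism of Stein spaces. If $A\to B=\mO(Y)$ is a homotopy epimorphism, then $f$ is an open immersion.
\end{thm}
{\bf Proof.}
Since $B\wotimes_AB\cong B$, two bounded homomorphisms out of $B$ that agree on $A$ are equal. By (S1) the two projections $Y\times_XY\to Y$ coincide. So $f$ is a monomorphism, and in particular it is injective. It remains to show that $f$ is a local isomorphism at each $y\in Y$.

By (S5) and (S3), $f$ induces a finite morphism $V\to W$ between open neighbourhoods of $y$ and $x=f(y)$, with $W$ Stein. A finite monomorphism is a closed immersion: the fibres of the coherent algebra $f_*\mO_V$ have dimensions $e$ with $e^2=e$, so $\mO_W\to f_*\mO_V$ is onto by Nakayama's lemma. Thus $V$ is the closed subspace of $W$ defined by a coherent ideal $\mI$, and it is Stein. Put $R=\mO(W)$, $R'=\mO(V)$ and $J=\mI(W)$. By Theorem B and Proposition \ref{prop:nuclear}(2), the sequence
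\[ 0\to J\to R\to R'\to0 \]
is strictly exact.

By Theorem \ref{thm:direct}, $A\to R$ and $B\to R'$ are homotopy epimorphisms. By Lemma \ref{lem:cancel}, so is $A\to R'$, and then so is $R\to R'$. In the exact triangle
\[ J\Lotimes_RR'\to R'\to R'\Lotimes_RR' \]
the second map is a section of the multiplication, hence an isomorphism. Therefore $J\Lotimes_RR'=0$, and so $J\wotimes_RR'=0$. This says that every bounded $R$-linear map from $J$ to an $R'$-module is zero.

Apply this to the map from $J$ to the Fr\'echet $R'$-module $(\mI/\mI^2)(W)$. As $J$ generates $\mI$ by Theorem A, we get $\mI=\mI^2$. Since $x\in V$, the stalk $\mI_x$ is a proper ideal, so it is zero by Nakayama's lemma. Hence $\mI$ vanishes near $x$, and $f$ is a local isomorphism at $y$.
\hfill$\Box$

\medskip
This completes the proof of the main theorem. We turn to coverings.

\begin{lem}\label{lem:local}
Let $M$ be a bounded complex of Fr\'echet $A$-modules. Let $V\subset X$ be a Stein open subset which is a union of Stein open subsets $V_i$ with $\mO(V_i)\Lotimes_AM=0$. Then $\mO(V)\Lotimes_AM=0$.
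\end{lem}
{\bf Proof.}
By transitivity of extension of scalars, $\mO(V')\Lotimes_AM=0$ for every Stein open $V'$ contained in some $V_i$. Exhaust $V$ by relatively compact Stein open subsets $Y_m$. Finitely many $V_i$ cover $Y_m$. By Theorem B, the alternating \v Cech complex of this covering is a finite resolution of $\mO(Y_m)$ by finite sums of modules $\mO(V')$ as above. It is strict by Proposition \ref{prop:nuclear}(2). So $\mO(Y_m)\Lotimes_AM=0$.

By Lemmas \ref{lem:bar} and \ref{lem:product}, $(\prod\mO(Y_m))\Lotimes_AM$ is represented by $\prod\sB_\bullet(\mO(Y_m),M)$, which is strictly exact. The sequence of Lemma \ref{lem:telescope} is strict as well, and gives $\mO(V)\Lotimes_AM=0$.
\hfill$\Box$

\begin{defn}\label{defn:transversal}
An $A$-module $M$ is \emph{transversal} if $B\Lotimes_AM\to B\wotimes_AM$ is an isomorphism for every homotopy epimorphism of Stein algebras $A\to B$.
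\end{defn}

\begin{thm}\label{thm:cover}
For a family $(V_i)_{i\in I}$ of Stein open subspaces of $X$, the following are equivalent.
\begin{enumerate}
\item The $V_i$ cover $X$.
\item For some countable $I_0\subset I$, the functors $\mO(V_i)\Lotimes_A(-)$, $i\in I_0$, jointly detect isomorphisms of Fr\'echet $A$-modules.
\item For some countable $I_0\subset I$, the functors $\mO(V_i)\wotimes_A(-)$, $i\in I_0$, jointly detect isomorphisms of transversal Fr\'echet $A$-modules.
\end{enumerate}
\end{thm}
{\bf Proof.}
Assume (1). By (S3) there is a countable subcovering, and (2) follows from Lemma \ref{lem:local} applied to $V=X$ and the cone of a morphism. Clearly (2) implies (3).

Assume (3). Let $x\in X$ and consider the Banach $A$-module $M=\mH(x)$. Let $V\subset X$ be a Stein open subset. If $x\in V$, then $M$ is an $\mO(V)$-module, so $\mO(V)\Lotimes_AM\cong M$ by Theorem \ref{thm:direct}. If $x\notin V$, then $V$ is covered by Stein open subsets $V'$, each disjoint from some Stein open neighbourhood $W$ of $x$. For these, Theorem \ref{thm:direct} gives
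\[ \mO(V')\Lotimes_AM\cong\big(\mO(V')\Lotimes_A\mO(W)\big)\Lotimes_{\mO(W)}M=0, \]
so $\mO(V)\Lotimes_AM=0$ by Lemma \ref{lem:local}. In view of Theorem \ref{thm:converse}, $M$ is transversal. Since $0\to M$ is not an isomorphism, (3) forces $x\in V_i$ for some $i$.
\hfill$\Box$

\begin{rem}\label{rem:conventions}
Two conventions matter when comparing Theorem \ref{thm:cover} with \cite[Theorem 5.13 and Corollary 5.14]{BBK}.

First, for non-Archimedean $k$, condition (1) refers to all points of the Berkovich space. Equivalently, the $V_i$ form an admissible covering of the rigid space \cite[\S1.6]{Be2}. This is how we read the coverings ``in the rigid sense'' of \cite{BBK}.

Second, transversal modules are called RR-quasicoherent in \cite{BBK}. Definition 2.4 there does not require $B$ to be Stein, but the proof of Lemma 5.8 there tests residue fields against Stein algebras only. Definition \ref{defn:transversal} is the notion which that proof uses. If arbitrary bornological $B$ are allowed, the class of modules can only shrink, so (1) still implies (3). We do not prove the converse for that class. Theorems \ref{thm:direct} and \ref{thm:converse} involve neither convention.
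\end{rem}

The results of this section combine as follows.

\begin{cor}
A morphism of Stein spaces over $k$ is an open immersion if and only if the induced morphism of algebras is a homotopy epimorphism in $\CBorn$. A family of such morphisms with target $X$ is a covering if and only if a countable subfamily is conservative on transversal Fr\'echet $\mO(X)$-modules.
\end{cor}
{\bf Proof.}
Combine Theorems \ref{thm:direct}, \ref{thm:converse} and \ref{thm:cover}.
\hfill$\Box$

\section{Conclusions}

The proof separates the geometry from the functional analysis. Proposition \ref{prop:excision} is a statement about vector spaces, and the only vanishing theorem behind it is Theorem B. The bornology enters the main theorem only through Proposition \ref{prop:nuclear}, which turns exact bar complexes into derived tensor products. The only limit taken is Lemma \ref{lem:telescope}.

The absence of boundary is used for nuclearity, for the supply of Stein open subsets in (S3), and for (S5). The argument as written therefore does not cover quasi-Stein spaces. In particular it leaves open the question about dagger quasi-Stein spaces raised in \cite[\S6]{BBK}.

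\end{document}
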